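\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title{Tortkara Algebras, Adjoint Operators\\ and the Identities of the Zinbiel Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic zero, every polynomial identity of the commutator of Zinbiel algebras follows from anticommutativity and the Tortkara identity of Dzhumadil'daev. Equivalently, all free Tortkara algebras are special. The proof equips the shuffle algebra and one of its modules with a family of derivations. These control the adjoints of the multiplications by generators with respect to a universal bilinear map. The same argument shows that left-normed brackets give a basis of the free Tortkara algebra, which confirms a conjecture of Diehl, Lyons, Prei\ss{} and Reizenstein on iterated signed areas. Finally, we answer a question of Bremner: the triple product $[[a,b],c]$ of Zinbiel algebras has no new identity in any degree greater than seven.

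\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 17A30; 17A36; 17A40; 17A50; 60L10
\end{abstract}

\section{Introduction}

This paper determines all polynomial identities of the commutator of Zinbiel algebras in characteristic zero. They turn out to be the consequences of anticommutativity and of one known identity of degree four. As applications, we obtain a basis for the iterated signed areas of a path and settle the identity problem for the associated triple product.

\subsection{Zinbiel algebras and Tortkara algebras}

Zinbiel algebras were introduced by Loday \cite{Lo} as the Koszul duals of Leibniz algebras. The product of the free Zinbiel algebra is Sch\"utzenberger's half-shuffle \cite{Sch}. The basic model is a space of functions with the product $a*b=\int a\,db$, so Zinbiel algebras describe the algebra of iterated integrals.

The anticommutator of a Zinbiel algebra is associative. Its commutator $[a,b]=a*b-b*a$, on the other hand, need not satisfy the Jacobi identity. In the model above it is twice the signed area swept out by the plane curve $(a,b)$. It is also the primitive of the Wronskian bracket $ab'-a'b$, whose Lie polynomials are studied in \cite{DMS,MS}. Dzhumadil'daev \cite{Dz} discovered that the commutator satisfies
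\begin{equation}\label{eq:tortkara}
[[a,b],[c,b]]=[J(a,b,c),b],\qquad J(a,b,c):=[[a,b],c]+[[b,c],a]+[[c,a],b].
\end{equation}
Anticommutative algebras satisfying \eqref{eq:tortkara} are called Tortkara algebras.

\subsection{Special identities and left-normed brackets}

A Tortkara algebra is \emph{special} if it embeds in the commutator algebra of a Zinbiel algebra. A \emph{special identity} is an identity that holds in all special Tortkara algebras but not in all Tortkara algebras. The problem of whether one exists arose with \cite{Dz} and is the subject of \cite{DIM}. The classical precedents point in opposite directions. Lie algebras have no special identities, by the Poincar\'e--Birkhoff--Witt theorem, whereas Jordan algebras have Glennie's identity of degree eight \cite{Gl}.

Dzhumadil'daev, Ismailov and Mashurov \cite{DIM} described the free special Tortkara algebra and proved that there is no special identity in two variables. Computer calculations found none up to degree seven (see \cite{Br,DIM}). We know of no result beyond these cases. Diehl, Lyons, Prei\ss{} and Reizenstein \cite{DLPR} met the same algebra in the theory of path signatures, and conjectured that every iterated area is a linear combination of left-normed ones.

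We settle both problems in Theorem~\ref{thm:main}. For any number of generators, the brackets
\[
[\cdots[[x_{i_1},x_{i_2}],x_{i_3}],\dots,x_{i_n}],\qquad i_1<i_2,
\]
form a basis of the degree $n$ part of the free Tortkara algebra, and this algebra is special. Hence there is no special identity. One cannot replace ``free'' by ``every'' here, since non-special Tortkara algebras exist (see \cite{Br,DIM}).

\subsection{Derivations and adjoint operators}

Our method has a parallel in the work of Lin, Liu and Bai \cite{LLB} on differential algebras. They carry derivations through each construction. A derivation of an algebra is matched with an operator on a module \cite[Definition~2.4]{LLB}. Operators are moved across a bilinear form, and the Leibniz rule controls their adjoints \cite[Proposition~3.3]{LLB}. The scheme is then applied to brackets induced from Zinbiel algebras \cite[Section~5.5]{LLB}. Our setting differs in two ways: our derivations do not commute, and our bilinear form is one that we want to prove zero.

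Explicitly, we argue by induction on the degree $n$. Let $\omega(a,b)$ be the class of $[a,b]$ modulo the left-normed brackets of degree $n$. Multiplication by a generator $z$ has an adjoint $\varphi_z$ with respect to $\omega$, which is determined in lower degrees. The derivations force the iterates of $\varphi_z$ on brackets of two generators into a very small space of tensors. There they can be computed with piecewise linear functions. The skew-symmetry of $\omega$ then becomes a linear equation with only the zero solution. The steps fit together as follows:
\[
\xymatrix@C=1.5cm{
\txt{derivations of\\ the shuffle algebra}\ar[r]^-{\S\ref{ss:compat}} &
\txt{adjoint\\ operators}\ar[d]^-{\S\ref{ss:main}} &
\txt{a Zinbiel algebra\\ of functions}\ar[l]_-{\S\ref{ss:formula}}\\
\txt{iterated\\ areas} &
\txt{left-normed basis\\ and speciality}\ar[l]_-{\S\ref{ss:areas}}\ar[r]^-{\S\ref{sec:triple}} &
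\txt{Tortkara\\ triple systems}
}
\]

The derivations themselves are classical \cite{Re}. The use of piecewise linear functions is suggested by the observation in \cite{DLPR} that taking areas preserves piecewise linearity.

\subsection{Tortkara triple systems}

Bremner \cite{Br} studied the triple product $\{a,b,c\}=[[a,b],c]$ of Zinbiel algebras by computer algebra. He determined its identities of degree five, found that new identities appear in degree seven, and asked whether there are further new identities in degree at least nine.

We prove in Theorem~\ref{thm:triple} that there are none. The proof combines Theorem~\ref{thm:main} with an analogue of Jacobson's embedding of a Lie triple system in a Lie algebra \cite{Ja}.

\subsection{Layout of the paper}

Section~\ref{sec:prelim} recalls the free Zinbiel and Tortkara algebras and prepares two tools, a family of derivations and a calculus of symbols.

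Section~\ref{sec:adjoint} defines the adjoint operators under the induction hypothesis. We prove that they are compatible with the derivations and compute the iterates that we need.

Section~\ref{sec:main} completes the induction and draws the consequences for iterated areas.

Section~\ref{sec:triple} treats the triple product.

The ground field $\F$ has characteristic zero. Unless stated otherwise, $V$ is a finite-dimensional vector space, whose elements we call letters. We write $L_ab=[a,b]$. No computer calculation is used.

\section{Tortkara algebras, derivations and symbols}\label{sec:prelim}

We first recall the known description of the free special Tortkara algebra. We then characterize a subspace of it by derivations, and attach piecewise polynomial symbols to brackets.

\subsection{Free Zinbiel algebras and free Tortkara algebras}

\begin{Definition}[\cite{Lo}]
A \emph{Zinbiel algebra} is a vector space with a bilinear product $*$ such that
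\[
a*(b*c)=(a*b)*c+(b*a)*c.
\]
Its \emph{commutator algebra} is the same space with the product $[a,b]=a*b-b*a$.
\end{Definition}

\begin{Proposition}[\cite{Dz}]
The commutator algebra of a Zinbiel algebra is a Tortkara algebra.
\end{Proposition}

In any anticommutative algebra $J$ is alternating. Put
\begin{equation}\label{eq:K}
K(a,b,c,d):=2[[a,b],[c,d]]-[J(b,c,d),a]+[J(a,c,d),b]+[J(a,b,d),c]-[J(a,b,c),d].
\end{equation}
Then
\begin{equation}\label{eq:Ksym}
K(a,b,c,d)=-K(b,a,c,d)=-K(a,b,d,c)=-K(c,d,a,b).
\end{equation}

\begin{Lemma}\label{lem:K}
An anticommutative algebra is a Tortkara algebra if and only if $K$ vanishes on it.
\end{Lemma}
\begin{proof}
($\Longleftarrow$) We have $K(a,b,c,b)=2\big([[a,b],[c,b]]-[J(a,b,c),b]\big)$.

($\Longrightarrow$) Linearizing \eqref{eq:tortkara} in $b$ shows that
\[
K'(a,b,c,d):=[[a,b],[c,d]]+[[a,d],[c,b]]-[J(a,b,c),d]-[J(a,d,c),b]
\]
vanishes. Now $K(a,b,c,d)=-K'(a,b,d,c)-K'(b,a,c,d)$.
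\end{proof}

Let $A(V)=\bigoplus_{m\geq0}V^{\otimes m}$. Concatenation of words is written by juxtaposition, and the shuffle product is written $a\cdot b$. Define $*$ on $A(V)$ by
\begin{equation}\label{eq:half}
a*(bx)=(a\cdot b)x,\qquad a*1=0,\qquad \forall a,b\in A(V),\ x\in V.
\end{equation}
Then $Z(V)=\bigoplus_{m\geq1}V^{\otimes m}$ is the free Zinbiel algebra on $V$ \cite{Lo}.

Let $\cT(V)=\bigoplus_{m\geq1}\cT_m(V)$ be the free Tortkara algebra on $V$. Let $\cS(V)=\bigoplus_{m\geq1}\cS_m(V)$ be the subalgebra generated by $V$ in the commutator algebra of $Z(V)$. There is a canonical surjection $\pi\colon\cT(V)\to\cS(V)$. We identify $\Lambda^2V$ with the span of the tensors $xy-yx$, and $S^kV$ with the space of symmetric tensors in $V^{\otimes k}$.

\begin{Theorem}[\cite{DIM}; see also \cite{DLPR}]\label{thm:DIM}
For all $m\geq2$ we have $\cS_m(V)=V^{\otimes(m-2)}\otimes\Lambda^2V$.
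\end{Theorem}

\begin{Lemma}\label{lem:count}
Suppose that $\cT_m(V)=[V,\cT_{m-1}(V)]$ for $2\leq m\leq N$. Then $\pi$ is bijective in degrees at most $N$, and the bracket $V\otimes\cT_{m-1}(V)\to\cT_m(V)$ is bijective for $3\leq m\leq N$.
\end{Lemma}
\begin{proof}
Degrees one and two are clear. For $3\leq m\leq N$ we have surjections
\[
V^{\otimes(m-2)}\otimes\Lambda^2V\longrightarrow V\otimes\cT_{m-1}(V)\longrightarrow\cT_m(V)\longrightarrow\cS_m(V).
\]
The first and last spaces have the same dimension by Theorem~\ref{thm:DIM}.
\end{proof}

\subsection{Derivations of the shuffle algebra and of a module}

Let $v$ be a new letter and put $V'=V\oplus\F v$. Elements of $V^*$ are extended by zero on $v$. Let $Z^v\subset Z(V')$ be the part of degree one in $v$. For $u\in(V^*)^{\otimes j}$ with $j\geq1$, define an operator on $A(V')$ by
\[
\partial_u(x_1\cdots x_m)=\langle u,x_1\cdots x_j\rangle\,x_{j+1}\cdots x_m,
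\]
the value being zero if $m<j$. Then $\partial_{uu'}=\partial_{u'}\partial_u$. The operator $\partial_u$ preserves $A(V)$ and $Z^v$. By Theorem~\ref{thm:DIM}, it also preserves $\F\oplus\cS(V')$.

A \emph{Lie element} is a homogeneous element of the Lie algebra generated by $V^*$ in its tensor algebra.

\begin{Proposition}\label{pro:der}
Let $u$ be a Lie element. Then $\partial_u$ is a derivation of the shuffle product. Moreover, for all $a\in A(V)$ and $b\in Z^v$,
\[
\partial_u(a*b)=\partial_u(a)*b+a*\partial_u(b),\qquad
\partial_u(b*a)=\partial_u(b)*a+b*\partial_u(a),
\]
and hence
\begin{equation}\label{eq:leibniz}
\partial_u[a,b]=[\partial_ua,b]+[a,\partial_ub].
\end{equation}
\end{Proposition}
\begin{proof}
For $u\in V^*$, the first claim follows from the recursion $(xa)\cdot(yb)=x(a\cdot yb)+y(xa\cdot b)$. It follows for all Lie elements, because a commutator of derivations is a derivation.

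For $c\in A(V')$ and $x\in V'$ we have $\partial_u(cx)=(\partial_uc)x+\langle u,cx\rangle1$, where the pairing of words of different lengths is zero. So by \eqref{eq:half}, the Leibniz rule for $*$ holds on all of $A(V')$ modulo $\F1$. In the two stated equations every term lies in $Z^v$, so no constant occurs.
\end{proof}

These are the compatibility conditions of \cite[Definition~2.4]{LLB}, written for the product $*$. For $m\geq2$ put
\[
Q_m:=S^{m-2}V\otimes\Lambda^2V\subset\cS_m(V).
\]

\begin{Lemma}\label{lem:Q}
An element $e\in\cS_m(V)$ lies in $Q_m$ if and only if $\partial_ue=0$ for every Lie element $u$ with $2\leq\deg u\leq m-2$.
\end{Lemma}
\begin{proof}
Let $I$ be the kernel of the map from the tensor algebra of $V^*$ to its symmetric algebra. It is the two-sided ideal generated by the Lie elements of degree at least two. Since $u'u=uu'+[u',u]$ for $u'\in V^*$, it is also the right ideal that they generate.

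($\Longrightarrow$) Such a $u$ lies in $I$, and $e$ is symmetric in its first $\deg u$ letters.

($\Longleftarrow$) Every $w\in I$ of degree $m-2$ is a sum of products $uu'$ with $u$ as in the statement. Hence $\partial_we=0$ for all such $w$. This says that $e$ is symmetric in its first $m-2$ letters.
\end{proof}

\subsection{Symbols via a Zinbiel algebra of functions}

\begin{Example}\label{ex:functions}
Consider the continuous piecewise polynomial functions of a real variable $\tau$ that have rational coefficients, have finitely many break points, all rational, and vanish for $\tau\ll0$. Put $(a*b)(\tau)=\int_{-\infty}^{\tau}ab'$. Then $a*b+b*a=ab$ and $a*(b*c)=(ab)*c$. So we obtain a Zinbiel algebra over $\Q$, whose scalars we extend to $\F$. For $s\in\Q$ let $h_s(\tau)=\max(\tau-s,0)$. The function $h_sh_r'-h_rh_s'$ equals $r-s$ for $\tau>\max(s,r)$ and vanishes for $\tau<\max(s,r)$. Hence
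\begin{equation}\label{eq:h}
[h_s,h_r]=(r-s)\,h_{\max(s,r)}.
\end{equation}
\end{Example}

Fix a basis of letters, a member $t$ of it, and a nonempty set $X$ of other members. Let $\cT_{X,k}$ be the span, in the free Tortkara algebra, of the monomials that contain $t$ exactly $k$ times, each element of $X$ once, and no other letter.

Introduce a variable $s_x$ for each $x\in X$, and put $M_X=\max_{x\in X}s_x$. A \emph{chamber} is a closed cone in $\Q^X$ defined by a total ordering of these variables.

\begin{Lemma}\label{lem:symbol}
There are linear maps $f\mapsto\widehat f$ from the spaces $\cT_{X,k}$ to the $\F$-valued functions on $\Q^X$ such that
\[
\widehat x=1,\qquad \widehat{[t,f]}=M_X\widehat f,\qquad \widehat{[f,g]}=(M_Y-M_X)\,\widehat f\,\widehat g
\]
for $f\in\cT_{X,k}$ and $g\in\cT_{Y,l}$ with $X\cap Y=\varnothing$. On each chamber, $\widehat f$ is a homogeneous polynomial of degree $|X|+k-1$.
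\end{Lemma}
\begin{proof}
A monomial containing $[t,t]$ is given the symbol zero. The rules and anticommutativity define the symbol of every other monomial, and it is polynomial of the stated degree on each chamber.

Suppose that all $s_x>0$. By \eqref{eq:h}, the homomorphism given by $t\mapsto h_0$ and $x\mapsto h_{s_x}$ sends a monomial $f$ to $\widehat f\,h_{M_X}$. So a linear relation between monomials holds between their symbols on the positive part of each chamber. That part is Zariski dense, so the relation holds on the whole chamber.
\end{proof}

We call $\widehat f$ the \emph{symbol} of $f$.

\section{Adjoint operators of the multiplications by generators}\label{sec:adjoint}

We construct the adjoints of the operators $L_z$ for $z\in V$, and determine their iterates on $\cT_2(V)$.

In this section $n\geq5$ is fixed, and we assume that
\begin{equation}\label{eq:IH}
\cT_m(V)=[V,\cT_{m-1}(V)]\quad\text{for all finite-dimensional $V$ and all $2\leq m\leq n-1$.}
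\end{equation}
By Lemma~\ref{lem:count}, we may identify $\cT_m$ with $\cS_m$ for $m\leq n-1$.

\subsection{Adjoint operators}

Put $C=\cT_n(V)/[V,\cT_{n-1}(V)]$. For homogeneous $a$, $b$ with $\deg a+\deg b=n$, let $\omega(a,b)\in C$ be the class of $[a,b]$. The bilinear map $\omega$ is skew-symmetric, and its values span $C$.

Lemma~\ref{lem:count}, applied to $V'$, gives
\begin{equation}\label{eq:split}
\cT_l(V')=[\cT_{l-1}(V'),v]\oplus[V,\cT_{l-1}(V')],\qquad 3\leq l\leq n-1.
\end{equation}
It also shows that $f\mapsto[f,v]$ is injective on $\cT_{l-1}(V')$. Taking the parts of degree one in $v$, we can make the following definition.

\begin{Definition}\label{def:phi}
Let $z\in V$ and $e\in\cT_m(V)$ with $2\leq m\leq n-3$. We define $\varphi_z(e)$ to be the unique element of $\cT_{m+1}(V)$ such that
\begin{equation}\label{eq:phi}
[e,[z,v]]-[\varphi_z(e),v]\in[V,\cT_{m+1}(V')].
\end{equation}
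We call $\varphi_z$ the \emph{adjoint operator} of $L_z$.
\end{Definition}

By uniqueness, $\varphi_z(e)$ is bilinear in $(z,e)$ and is natural with respect to linear maps of $V$.

\begin{Proposition}\label{pro:adjoint}
Let $y,z\in V$.
\begin{enumerate}
\item[$(1)$] If $\deg e\geq2$, $\deg c\geq2$ and $\deg e+\deg c=n-1$, then $\omega(e,L_zc)=\omega(\varphi_ze,c)$.
\item[$(2)$] If $1\leq\deg a\leq n-4$, then $\varphi_z[z,a]=0$ and $\varphi_z[y,a]=-\varphi_y[z,a]$.
\end{enumerate}
In particular, $\varphi_z[x,y]$ is alternating in $x,y,z\in V$.
\end{Proposition}
\begin{proof}
(1) Apply to \eqref{eq:phi} the homomorphism $\cT(V')\to\cT(V)$ that fixes $V$ and sends $v$ to $c$.

(2) By \eqref{eq:tortkara}, we have $[[z,a],[z,v]]=[J(a,z,v),z]\in[V,\cT(V')]$. This gives the first equation, and the second is its linearization.
\end{proof}

\subsection{Adjoint operators and derivations}\label{ss:compat}

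\begin{Proposition}\label{pro:compat}
For $z\in V$ and $2\leq m\leq n-3$, we have $\varphi_z(Q_m)\subset Q_{m+1}$.
\end{Proposition}
\begin{proof}
Let $e\in Q_m$ and let $\{x_i\}$ be a basis of $V$. By \eqref{eq:phi},
\[
[e,[z,v]]=[\varphi_ze,v]+\sum_i[x_i,b_i],\qquad b_i\in\cS_{m+1}(V')\cap Z^v.
\]
Let $u$ be a Lie element of degree $j$ with $2\leq j\leq m-1$. The operator $\partial_u$ kills all letters, and it kills $[z,v]$. So \eqref{eq:leibniz} gives
\[
[\partial_ue,[z,v]]=[\partial_u\varphi_ze,v]+\sum_i[x_i,\partial_ub_i].
\]
If $j\leq m-2$, then $\partial_ue=0$ by Lemma~\ref{lem:Q}. If $j=m-1$, then $\partial_ue\in V$. In both cases it follows that
\[
[\partial_u\varphi_ze,v]\in[V,\cS(V')].
\]
This element has degree $m+2-j$, which lies between $3$ and $n-1$. Hence $\partial_u\varphi_ze=0$ by \eqref{eq:split} and the injectivity noted after it. Lemma~\ref{lem:Q} now gives $\varphi_ze\in Q_{m+1}$.
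\end{proof}

\begin{Corollary}\label{cor:P}
Let $\dim V\geq3$ and $1\leq k\leq n-4$. Let $P_k$ be the span of all the elements $\varphi_{z_k}\cdots\varphi_{z_1}[x,y]$ with $x,y,z_1,\dots,z_k\in V$. Then $P_k$ is spanned by the elements $\varphi_t^k[x,y]$ with $t,x,y\in V$.
\end{Corollary}
\begin{proof}
We have $Q_2=\cT_2(V)$. So by Proposition~\ref{pro:compat}, $P_k$ is a $\mathrm{GL}(V)$-submodule of $Q_{k+2}=S^kV\otimes\Lambda^2V$. By Pieri's rule, the latter is the sum of the irreducible modules with highest weights $(k+1,1)$ and $(k,1,1)$. The weight $(k,1,1,0,\dots,0)$ occurs in both. Hence $P_k$ is generated, as a $\mathrm{GL}(V)$-module, by its weight space for this weight.

Let $t$, $x$, $y$ be the first three basis vectors. That weight space is spanned by the elements $\varphi_{z_k}\cdots\varphi_{z_1}[p,q]$ in which $p,q,z_1,\dots,z_k$ is a rearrangement of $x,y,t,\dots,t$. Since $\varphi_{z_1}[p,q]$ is alternating, such an element vanishes unless $\{p,q,z_1\}=\{t,x,y\}$. In that case it equals $\pm\varphi_t^k[x,y]$.
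\end{proof}

\subsection{Computation of the adjoint operators}\label{ss:formula}

For $t,x,y\in V$ and $k\geq1$, put
\begin{equation}\label{eq:G}
G_k(x,y):=kL_t^k[x,y]-\sum_{b=1}^kL_t^{k-b}\big([x,L_t^by]-[y,L_t^bx]\big).
\end{equation}
The dependence on $t$ is left implicit. Note that $G_k(y,x)=-G_k(x,y)$.

\begin{Lemma}\label{lem:two}
Let $t$, $x$, $y$ be distinct basis letters and let $1\leq k\leq n-4$. Then the symbol map is injective on $\cT_{\{x,y\},k}$, and the symbol of $G_k(x,y)$ is
\[
\gamma_k(s_x,s_y):=\min(s_x,s_y)\,\big(s_x^k-s_y^k\big).
\]
\end{Lemma}
\begin{proof}
Write $M=\max(s_x,s_y)$ and $\mu=\min(s_x,s_y)$. By \eqref{eq:IH}, the space $\cT_{\{x,y\},k}$ is spanned by
\[
L_t^k[x,y],\qquad L_t^{k-b}[x,L_t^by],\qquad L_t^{k-b}[y,L_t^bx],\qquad 1\leq b\leq k.
\]
Their symbols are $s_y-s_x$ times $M^k$, $M^{k-b}s_y^b$ and $-M^{k-b}s_x^b$ respectively. In a linear relation between these symbols, the chamber $M=s_x$ shows that the second family does not occur, and the chamber $M=s_y$ shows that the third does not. So the relation is trivial.

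Since $s_x^b+s_y^b=M^b+\mu^b$, the symbol of $G_k(x,y)$ is
\[
(s_y-s_x)\bigg(kM^k-\sum_{b=1}^kM^{k-b}\big(M^b+\mu^b\big)\bigg)=\mu\,(s_x-s_y)\sum_{b=1}^kM^{k-b}\mu^{b-1}=\mu\,\big(s_x^k-s_y^k\big).\qedhere
\]
\end{proof}

\begin{Proposition}\label{pro:formula}
For all $t,x,y\in V$ and $1\leq k\leq n-4$,
\begin{equation}\label{eq:formula}
\varphi_x\big(L_t^ky\big)=\tfrac12G_k(x,y),\qquad \varphi_t^k[x,y]=-\tfrac12G_k(x,y).
\end{equation}
\end{Proposition}
\begin{proof}
By naturality we may assume that $t$, $x$, $y$ form a basis of $V$.

\emph{The first equation.} Put $f=\varphi_x(L_t^ky)\in\cT_{\{x,y\},k}$. By \eqref{eq:phi},
\[
[L_t^ky,[x,v]]=[f,v]+[x,p]+[y,q]+[t,r]
\]
with $p\in\cT_{\{y,v\},k}$, $q\in\cT_{\{x,v\},k}$ and $r\in\cT_{\{x,y,v\},k-1}$. Taking symbols gives
\begin{equation}\label{eq:symbols}
s_y^k(s_v-s_x)(M_{xv}-s_y)=(s_v-M_{xy})\widehat f+(M_{yv}-s_x)\widehat p+(M_{xv}-s_y)\widehat q+M_{xyv}\,\widehat r.
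\end{equation}

Consider any $g\in\cT_{\{a,b\},k}$. Its symbol vanishes when $s_a=s_b$. On the ray $s_a\leq s_b=0$ it equals $g_as_a^{k+1}$ for a constant $g_a$, and we define $g_b$ in the same way. Suppose that
\[
M_{ab}\,\widehat g=\alpha\,s_bs_a^{k+1}+\beta\,s_as_b^{k+1}\qquad\text{for all } s_a,s_b\leq0.
\]
Setting $s_a=s_b$ gives $\beta=-\alpha$. Since $s_as_b=M_{ab}\min(s_a,s_b)$, we get $\widehat g=\alpha\gamma_k(s_a,s_b)$ on the open negative quadrant, and hence on both chambers. Thus in this situation
\begin{equation}\label{eq:obs}
\alpha+\beta=0,\qquad \widehat g=\alpha\gamma_k(s_a,s_b),\qquad g_a=\alpha,\qquad g_b=\beta.
\end{equation}

Now restrict \eqref{eq:symbols} to the points where all variables are nonpositive and one of them is zero. There $M_{xyv}=0$. The cases $s_v=0$, $s_x=0$ and $s_y=0$ give, respectively,
\begin{align*}
M_{xy}\widehat f&=-q_x\,s_ys_x^{k+1}-(1+p_y)\,s_xs_y^{k+1},\\
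M_{yv}\,\widehat p&=-(1+f_y)\,s_vs_y^{k+1}+q_v\,s_ys_v^{k+1},\\
M_{xv}\,\widehat q&=-f_x\,s_vs_x^{k+1}+p_v\,s_xs_v^{k+1}.
\end{align*}
We apply \eqref{eq:obs} to each line. The first gives $\widehat f=f_x\gamma_k(s_x,s_y)$ and $f_y=-f_x$. The second gives $q_v=1+f_y$. The third gives $q_x=-f_x$ and $q_v=-q_x$. Hence $f_x=q_v=1-f_x$, so $f_x=\frac12$. By Lemma~\ref{lem:two}, $f=\frac12G_k(x,y)$.

\emph{The second equation.} By Proposition~\ref{pro:adjoint}(2) and the first equation,
\[
\varphi_t[x,y]=-\varphi_x[t,y]=-\tfrac12G_1(x,y).
\]
Let $k+1\leq n-4$. The operator $\varphi_t$ kills every term of \eqref{eq:G} that begins with $L_t$. Therefore
\[
\varphi_tG_k(x,y)=-\varphi_t[x,L_t^ky]+\varphi_t[y,L_t^kx]=\varphi_x\big(L_t^{k+1}y\big)-\varphi_y\big(L_t^{k+1}x\big)=G_{k+1}(x,y).
\]
The second equation follows by induction on $k$.
\end{proof}

\section{Speciality of free Tortkara algebras}\label{sec:main}

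We show that the bilinear map $\omega$ vanishes, which completes the induction. We then restate the result for iterated areas and exhibit an algebra that generates the variety.

\subsection{The left-normed basis}\label{ss:main}

\begin{Proposition}\label{pro:step}
Let $n\geq5$ and assume \eqref{eq:IH}. Then $\cT_n(V)=[V,\cT_{n-1}(V)]$.
\end{Proposition}
\begin{proof}
The statement passes to quotients of $V$, so we may assume that $\dim V\geq3$. Put $k=n-4\geq1$. For $t,x,y,z,w\in V$ define
\[
\xi_t(x,y;z,w):=\omega\big(\varphi_t^k[x,y],[z,w]\big),\qquad \eta_t(x,y;w):=\xi_t(x,y;t,w).
\]

(1) \emph{The elements $\xi_t(x,y;z,w)$ span $C$.}
The space $C$ is spanned by the $\omega(e,c)$ with $\deg e\geq2$ and $\deg c\geq2$. By \eqref{eq:IH}, $c$ is a linear combination of elements $L_{z_1}\cdots L_{z_j}[x,y]$. By Proposition~\ref{pro:adjoint}(1), $C$ is therefore spanned by the elements
\[
\omega(e',[x,y])=-\omega([x,y],e'),\qquad e'\in\cT_{n-2}(V).
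\]
Expand $e'$ in the same way. We have
\begin{equation}\label{eq:shift}
\omega\big([x,y],L_{z_1}\cdots L_{z_k}[z,w]\big)=\omega\big(\varphi_{z_k}\cdots\varphi_{z_1}[x,y],[z,w]\big),
\end{equation}
so $C$ is spanned by $\omega(P_k,\cT_2(V))$. The claim follows from Corollary~\ref{cor:P}.

(2) \emph{A linear equation for $\xi$.}
For a polynomial function of $t$, let $D_x$ be its derivative with respect to $t$ in the direction $x$, the other arguments being held fixed. Since $[x,L_t^by]=L_xL_t^{b-1}[t,y]$, equation \eqref{eq:shift} gives
\begin{align*}
\sum_{b=1}^k\omega\big([z,w],L_t^{k-b}[x,L_t^by]\big)
&=\sum_{b=1}^k\omega\big(\varphi_t^{b-1}\varphi_x\varphi_t^{k-b}[z,w],[t,y]\big)\\
&=(D_x\eta_t)(z,w;y)-\xi_t(z,w;x,y).
\end{align*}
It also gives $\omega([z,w],L_t^k[x,y])=\xi_t(z,w;x,y)$. By \eqref{eq:formula} and the skew-symmetry of $\omega$,
\[
2\xi_t(x,y;z,w)=\omega\big([z,w],G_k(x,y)\big).
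\]
Substituting \eqref{eq:G}, we obtain
\begin{equation}\label{eq:key}
2\xi_t(x,y;z,w)=(k+2)\,\xi_t(z,w;x,y)-(D_x\eta_t)(z,w;y)+(D_y\eta_t)(z,w;x).
\end{equation}

(3) \emph{We have $\eta=0$.}
Since $\varphi_t[t,w]=0$, both $\xi_t(t,w;x,y)$ and $\eta_t(t,w;y)$ vanish for all $t$. Differentiating the second identity in the direction $x$ gives
\[
(D_x\eta_t)(t,w;y)=-\eta_t(x,w;y).
\]
So \eqref{eq:key} with $z=t$ becomes
\[
2\eta_t(x,y;w)=\eta_t(x,w;y)-\eta_t(y,w;x).
\]
Put $\Sigma=\eta_t(x,y;w)+\eta_t(y,w;x)+\eta_t(w,x;y)$. As $\eta_t$ is skew-symmetric in its first two arguments, the last equation says that $\eta_t(x,y;w)=-\Sigma$. Summing over the cyclic permutations of $x$, $y$, $w$ gives $\Sigma=-3\Sigma$. Hence $\Sigma=0$ and $\eta=0$.

(4) \emph{We have $\xi=0$.}
Equation \eqref{eq:key} now reads $2\xi_t(x,y;z,w)=(k+2)\,\xi_t(z,w;x,y)$. Applying it twice gives $\big((k+2)^2-4\big)\xi=0$. Since $k\geq1$, we get $\xi=0$. By (1), $C=0$.
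\end{proof}

\begin{Theorem}\label{thm:main}
Let $V$ be a vector space of any dimension, with a totally ordered basis $\{x_i\}$.
\begin{enumerate}
\item[$(1)$] For every $n\geq2$, the brackets
\begin{equation}\label{eq:basis}
[\cdots[[x_{i_1},x_{i_2}],x_{i_3}],\dots,x_{i_n}],\qquad i_1<i_2,
\end{equation}
form a basis of $\cT_n(V)$.
\item[$(2)$] The map $\pi\colon\cT(V)\to\cS(V)$ is an isomorphism. Thus every free Tortkara algebra is special.
\item[$(3)$] Every identity satisfied by the commutator of all Zinbiel algebras follows from anticommutativity and \eqref{eq:tortkara}.
\end{enumerate}
\end{Theorem}
\begin{proof}
Every relation involves finitely many letters, so we may assume that $V$ is finite-dimensional. The equality $\cT_n(V)=[V,\cT_{n-1}(V)]$ is clear for $n=2,3$. For $n=4$ it follows from Lemma~\ref{lem:K}. For $n\geq5$ it follows by induction from Proposition~\ref{pro:step}. Lemma~\ref{lem:count} now gives (1) and (2).

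For (3), an identity of all commutator algebras vanishes in $\cS(V)$. By (2), it vanishes in $\cT(V)$.
\end{proof}

In particular, the multilinear part of degree $n\geq2$ of the free Tortkara algebra has dimension $n!/2$.

\subsection{Iterated areas and a generating algebra}\label{ss:areas}

The coordinates of a smooth path in $\mathbb R^N$ starting at the origin generate a Zinbiel algebra under $a*b=\int_0a\,db$. The iterated commutators of the coordinates are the \emph{iterated areas} of the path. Theorem~\ref{thm:main} gives the statement conjectured in \cite{DLPR}.

\begin{Corollary}\label{cor:areas}
The left-normed brackets \eqref{eq:basis} form a basis of $\cS_n(V)=V^{\otimes(n-2)}\otimes\Lambda^2V$. In particular, every iterated area is a linear combination of left-normed iterated areas, with rational coefficients that do not depend on the path.
\end{Corollary}

\begin{Corollary}\label{cor:gen}
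Let $\mathcal G$ be the anticommutative algebra with basis $g_1,g_2,\dots$ and product $[g_i,g_j]=g_j$ for $i<j$. Then the identities of $\mathcal G$ are exactly the consequences of anticommutativity and \eqref{eq:tortkara}.
\end{Corollary}
\begin{proof}
The functions $g_i=h_i-h_{i+1}$ of Example~\ref{ex:functions} satisfy these relations. Hence $\mathcal G$ is a Tortkara algebra.

Let $f$ be a bracket monomial that is multilinear in $x_1,\dots,x_n$. Substitute distinct basis elements of $\mathcal G$ for the letters. Let $w$ be the word listing the letters in increasing order of the indices assigned to them, and let $m$ be the largest index. We claim that the value of $f$ is $g_m$ times the coefficient of $w$ in $\pi(f)$.

Indeed, let $f=[f_1,f_2]$. By \eqref{eq:half}, the coefficient of $w$ in $\pi(f)$ is, up to sign, the product of the coefficients of the corresponding subwords in $\pi(f_1)$ and $\pi(f_2)$. The sign is positive exactly when the last letter of $w$ occurs in $f_2$. The product of $\mathcal G$ obeys the same rule, so the claim follows by induction.

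Thus every multilinear identity of $\mathcal G$ lies in the kernel of $\pi$, which is zero by Theorem~\ref{thm:main}.
\end{proof}

\section{Tortkara triple systems via graded Tortkara algebras}\label{sec:triple}

We first show that, in a suitable $\mathbb Z_2$-graded algebra, the Tortkara identity need not be checked on four even elements. We then embed a triple system in such an algebra. The gradings in this section introduce no signs.

\subsection{Graded Tortkara algebras}

Let $\cR$ be the span of the polynomials obtained from $K(a,b,c,d)$ by permuting the four variables. By \eqref{eq:Ksym}, it is isomorphic to the multilinear part of $\Lambda^2(\Lambda^2V)$. So it is the irreducible three-dimensional $S_4$-module of type $(2,1,1)$. It has the basis
\[
r_1=K(a,b,c,d),\qquad r_2=K(a,c,b,d)+K(a,d,b,c),\qquad r_3=K(a,c,b,d)-K(a,d,b,c).
\]
The transpositions $(a\,b)$ and $(c\,d)$ act on $r_1$, $r_2$, $r_3$ by the pairs of signs $(-,-)$, $(-,+)$, $(+,-)$ respectively.

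\begin{Lemma}\label{lem:graded}
Let $B=B_0\oplus B_1$ be a $\mathbb Z_2$-graded anticommutative algebra with $B_0=[B_1,B_1]$. Suppose that $K$ vanishes on every quadruple of homogeneous elements of which at least one is odd. Then $B$ is a Tortkara algebra.
\end{Lemma}
\begin{proof}
Let $F$ be the multilinear part of the free anticommutative algebra on $x_1,\dots,x_6$. Let $I\subset F$ be the subspace of consequences of the Tortkara identity. It is spanned by elements of three types:
\begin{enumerate}
\item[(i)] brackets $[f,g]$, where $f$ is a consequence of the identity of degree at most five;
\item[(ii)] values of $K$ on monomials of degrees $3,1,1,1$, in some order;
\item[(iii)] values of $K$ on monomials of degrees $2,2,1,1$, in some order.
\end{enumerate}
Let $I'$ be the span of the elements of types (i) and (ii).

\emph{A dimension count.} By Theorem~\ref{thm:main}, the multilinear parts of the free Tortkara algebra in degrees $1,\dots,6$ have dimensions $1,1,3,12,60,360$. Modulo type (i), the space $F$ is a direct sum of tensor products of these spaces, indexed by the splittings of the six letters into two nonempty sets. Its dimension is
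\[
6\cdot60+15\cdot12+10\cdot9=630.
\]
The summands for splittings of sizes $2$ and $4$ have total dimension $180$. If $c$ has degree three, the component of $K(x,y,z,c)$ in these summands is $2[x,y]\otimes[z,c]$. Such components span them, by Theorem~\ref{thm:main}(1). Hence $\dim F/I'\leq450$, and so $\dim I/I'\leq450-360=90$.

\emph{A relation between the elements of type \textup{(iii)}.} For each partition of the letters into two pairs and two single letters, take a copy of $\cR$. Map it to $I/I'$ by substituting the brackets of the two pairs and the two single letters. The external direct sum of these $45$ copies is an $S_6$-module $Y$ of dimension $135$, and the map $Y\to I/I'$ is equivariant. Its kernel therefore has dimension at least $45$.

Group the copies according to the set $E$ of single letters. Then $Y=\bigoplus_EY_E$, with $15$ summands permuted transitively by $S_6$. So the projection $N$ of the kernel to $Y_E$, for $E=\{x_5,x_6\}$, has dimension at least three. It is an $S_4\times S_2$-submodule of $Y_E$.

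We have $Y_E=Y_1\oplus Y_2\oplus Y_3$, where $Y_i$ is the three-dimensional module generated by
\[
\rho_i=r_i([x_1,x_2],[x_3,x_4],x_5,x_6).
\]
As $S_4$-modules, $Y_1$ and $Y_2$ are irreducible of type $(2,1,1)$, and $S_2$ acts on them by opposite signs. The module $Y_3$ is the multilinear part of $S^2(\Lambda^2V)$, so its constituents have types $(2,2)$ and $(1,1,1,1)$. No two of the $Y_i$ share a constituent, so $N=\bigoplus_i(N\cap Y_i)$. As $\dim N\geq3$, it contains one of the $Y_i$.

Thus some $\rho_i$ is, in $F$, a linear combination of elements of types (i) and (ii), and of elements of type (iii) whose set of single letters is not $\{x_5,x_6\}$.

\emph{Evaluation in $B$.} Substitute odd elements for $x_1,\dots,x_4$ and even elements for $x_5$, $x_6$. Four monomials in disjoint sets of these letters are all even only if they are $x_5$, $x_6$ and two brackets of odd letters. So every value of $K$ occurring in the above linear combination has an odd argument, and hence vanishes. Therefore $\rho_i$ vanishes.

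Since $B_0=[B_1,B_1]$, the polynomial $r_i$ vanishes on $B_0$. It generates the irreducible module $\cR$, so $K$ vanishes on $B_0$. Lemma~\ref{lem:K} finishes the proof.
\end{proof}

\subsection{Identities of the triple product}

\begin{Definition}
A \emph{Tortkara triple system} is a vector space $U$ with a trilinear product $\{\ ,\ ,\ \}$ that satisfies all identities of degree at most seven of the product $[[a,b],c]$ in Zinbiel algebras.
\end{Definition}

\begin{Theorem}\label{thm:triple}
Every Tortkara triple system is the odd part of a $\mathbb Z_2$-graded Tortkara algebra, with $\{a,b,c\}=[[a,b],c]$. Consequently, all identities of the triple product of Zinbiel algebras follow from those of degree at most seven.
\end{Theorem}
\begin{proof}
Let $U$ be a Tortkara triple system. Put $J(a,b,c)=\{a,b,c\}+\{b,c,a\}+\{c,a,b\}$. This is alternating, because $\{a,b,c\}=-\{b,a,c\}$. On $\widetilde U=\Lambda^2U\oplus U$, with $U$ odd, define
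\begin{gather*}
[a,b]=a\wedge b,\qquad [a\wedge b,c]=-[c,a\wedge b]=\{a,b,c\},\\
2[a\wedge b,c\wedge d]=J(b,c,d)\wedge a-J(a,c,d)\wedge b-J(a,b,d)\wedge c+J(a,b,c)\wedge d.
\end{gather*}
The last expression has the symmetries \eqref{eq:Ksym}. So this is a well-defined graded anticommutative product, and $K$ vanishes on four odd elements.

A multilinear bracket expression of odd degree in elements of $U$ evaluates to a ternary polynomial that does not depend on $U$. Suppose that the expression vanishes in all Tortkara algebras. Then this polynomial is an identity of the triple product of Zinbiel algebras. Indeed, if $U$ is the commutator algebra of a Zinbiel algebra, then by Lemma~\ref{lem:K} the map $\widetilde U\to U$ given by $a\mapsto a$ and $a\wedge b\mapsto[a,b]$ is a homomorphism.

Return to an arbitrary Tortkara triple system $U$. A value of $K$ with one or three arguments of the form $a\wedge b$, and the others in $U$, is such an expression of degree five or seven. So it vanishes. If there are two arguments of the form $a\wedge b$, then the bracket of the value with an element of $U$ is such an expression of degree seven. So that value lies in
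\[
W:=\{z\in\Lambda^2U:\ [z,U]=0\}.
\]

We claim that $W$ is an ideal of $\widetilde U$. Let $z\in W$ and $b,c,d\in U$, and put
\[
f_b=[[[c,d],z],b],\qquad f_c=[[[d,b],z],c],\qquad f_d=[[[b,c],z],d].
\]
The equation $K(z,b,c,d)=0$ reads $f_b-f_c-f_d=0$. Permuting $b$, $c$, $d$ cyclically gives $f_c-f_d-f_b=0$. Adding the two equations gives $f_d=0$. Hence $[\Lambda^2U,z]\subset W$, which proves the claim.

The quotient $\widetilde U/W$ has odd part $U$ and satisfies the hypotheses of Lemma~\ref{lem:graded}. It is therefore a Tortkara algebra, which proves the first assertion.

By Theorem~\ref{thm:main}(3), every identity of the triple product of Zinbiel algebras holds for the triple product of any Tortkara algebra. So it holds in $U$, which proves the second assertion.
\end{proof}

We close with a concrete case.

\begin{Example}
The triple product of the algebra $\mathcal G$ of Corollary~\ref{cor:gen} is
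\[
\{g_i,g_j,g_l\}=\operatorname{sgn}(j-i)\,\operatorname{sgn}\big(l-\max(i,j)\big)\,g_{\max(i,j,l)},
\]
where $\operatorname{sgn}(0)=0$. By Corollary~\ref{cor:gen} and Theorem~\ref{thm:main}, it has the same identities as the triple product of Zinbiel algebras. By Theorem~\ref{thm:triple}, they all follow from those of degrees three, five and seven. Degree seven is needed, by \cite{Br}.
\end{Example}

\end{document}
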